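\documentclass[pra,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Continuous-variable dense coding via an arbitrary quantum state:\\ Monogamy relation and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study continuous-variable (CV) dense coding with a Gaussian alphabet of displacements, allowing any shared state and any measurement. We prove that the advantages of two receivers over the squeezed-state scheme add up to at most zero, at every energy, and that this relation is tight. For Gaussian states and their mixtures it holds with no further condition. For all other states it holds under a matrix ordering of the two alphabets. The ordering is automatic if a single-mode sender uses one alphabet, up to scale, for both receivers, or if both alphabets exceed the vacuum noise. We also find the largest rate that any state and measurement can give with one transmitted mode of mean photon number $\bar n$. It is $\ln(1+2\bar n)$ for $\bar n\le1$ and the Braunstein--Kimble rate $\ln(1+\bar n+\bar n^2)$ for $\bar n\ge1$. Finally, Gaussian measurements are optimal for Gaussian states, which yields a necessary and sufficient criterion for an advantage.
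\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Shared entanglement \cite{Horodecki} lets a transmitted quantum system carry more classical information than it could alone. This is dense coding \cite{BW}. In its CV form \cite{Ban,BK}, the sender displaces her mode by a Gaussian random amplitude and the receiver measures it jointly with his own. The gain over unassisted schemes of equal energy gives an operational value to the shared state.

Entanglement is monogamous \cite{CKW}, and one expects this gain to be monogamous too. In finite dimension, strong subadditivity shows that two receivers cannot both have a dense-coding advantage \cite{Prabhu}. In CV systems, operational monogamy relations are known for Gaussian steering \cite{Reid,JKN,Lami,Chakrabarty} and for teleportation with Gaussian states \cite{LeeTele,Chakrabarty}. Gaussian thresholds need not survive outside the Gaussian regime. For example, a non-Gaussian cloner exceeds the Gaussian no-cloning fidelity $2/3$ \cite{CerfNG}.

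The monogamy of CV dense coding was studied by Lee, Ji, Park, and Nha \cite{Lee}. For Gaussian states decoded by a Bell measurement, they found when the squeezed-state rate $\ln(1+2\bar n)$ can be beaten, and showed that only one receiver can beat it. Their monogamy proof requires permutation symmetry or the absence of cross correlations between the measured quadratures, and they left the non-Gaussian regime as an open question. Other studies of CV dense coding treat imperfections \cite{Ralph,Samanta}, several senders \cite{Patra}, and photon-subtracted states \cite{Kitagawa}, each with a specified decoder. To our knowledge the question has remained open. The entropic argument of Ref.~\cite{Prabhu} cannot settle it, because it bounds the Holevo information, which exceeds $\ln(1+2\bar n)$ already for unentangled coherent states.

Here we keep the Gaussian alphabet and allow every state and every measurement. Suppose that Alice sends $m$ modes either to Bob or to Charlie, with $\bar n_B$ or $\bar n_C$ photons per mode. We prove that the mutual informations obey
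\begin{equation}\label{eq:main}
H_B+H_C\le m\ln(1+2\bar n_B)+m\ln(1+2\bar n_C).
\end{equation}
Whatever one receiver gains over the squeezed-state scheme, the other loses at least as much. For Gaussian states, Eq.~(\ref{eq:main}) is unconditional and contains the monogamy relation of Ref.~\cite{Lee}. Our main result is that it holds for arbitrary states, under a condition on the alphabets alone that is stated in Sec.~\ref{sec:multi}.

We also settle two questions about a single receiver. For Gaussian states we extend the criterion of Ref.~\cite{Lee} to all measurements. For one transmitted mode we show that the best rate over all states, measurements, and Gaussian alphabets is
\begin{equation}\label{eq:opt}
H_{\rm opt}(\bar n)=\max\{\ln(1+2\bar n),\,\ln(1+\bar n+\bar n^2)\}.
\end{equation}

\section{\label{sec:description}Phase-space description}

{\it States}---Alice's system $A$ has quadratures $\hat\xi=(\hat x_1,\hat p_1,\dots,\hat x_m,\hat p_m)^T$ with
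\begin{equation}
[\hat\xi_j,\hat\xi_k]=i\Omega_{jk},\qquad
\Omega=\bigoplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
We write $\Omega$ for any number of modes. We assume that $A$ has finite energy and call its covariance matrix (CM) $V$, so that the vacuum has $V=\id/2$. The receivers hold arbitrary quantum systems with separable Hilbert spaces. When a state is called Gaussian, each party holds finitely many modes.

{\it Displacements}---The operator $D(\alpha)=\exp(-i\alpha^T\Omega\hat\xi)$ shifts $\hat\xi$ by $\alpha\in\mathbb R^{2m}$. We write $\rho(\alpha)=D(\alpha)\rho D(\alpha)^\dagger$ and $\langle X\rangle_\alpha=\tr[\rho(\alpha)X]$.

{\it Dual covariance}---For a real matrix $\Gamma>0$, let
\begin{equation}
\Gamma^\sharp=\tfrac14\,\Omega\Gamma^{-1}\Omega^T .
\end{equation}
This map is an involution, reverses the matrix order, and satisfies $\det(2\Gamma)\det(2\Gamma^\sharp)=1$. For one mode, $\Gamma^\sharp=\Gamma/(4\det\Gamma)$. By Williamson's theorem, every physical CM obeys $V\ge V^\sharp$, with equality for pure Gaussian states.

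{\it Estimation error}---Let $\alpha$ be a centered Gaussian vector of covariance $\Gamma>0$, and let $\E$ denote the average over it. For a receiver $R$, define
\begin{equation}\label{eq:J}
u^TJ_R(\Gamma)u=\sup_X\E\left[2(u^T\Gamma^{-1}\alpha)\langle X\rangle_\alpha-\langle X^2\rangle_\alpha\right],
\end{equation}
where $X$ runs over bounded Hermitian operators on $AR$. The supremum is the squared norm of the functional $X\mapsto\E[(u^T\Gamma^{-1}\alpha)\langle X\rangle_\alpha]$ with respect to the Hilbert seminorm $(\E\langle X^2\rangle_\alpha)^{1/2}$. This functional is bounded and depends linearly on $u$, so Eq.~(\ref{eq:J}) defines a matrix. It is the symmetric-logarithmic-derivative Fisher information of the noisy state $\E\rho_{AR}(\alpha)$. Setting $u=\Gamma e$ gives Personick's minimum error \cite{Personick},
\begin{align}
\inf_X\E\langle(e^T\alpha-X)^2\rangle_\alpha&=e^TM_R(\Gamma)e,\nonumber\\
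M_R(\Gamma)&=\Gamma-\Gamma J_R(\Gamma)\Gamma.\label{eq:M}
\end{align}
Taking for $X$ in Eq.~(\ref{eq:J}) bounded truncations of the quadrature $u^T(V+\Gamma)^{-1}(\hat\xi-\langle\hat\xi\rangle_0)$, we obtain for every state
\begin{equation}\label{eq:CR}
J_R(\Gamma)\ge(V+\Gamma)^{-1}.
\end{equation}

\section{\label{sec:communication}Dense coding and unassisted communication}

\subsection{The protocol}

Alice applies a Gaussian unitary to her modes, displaces them by a Gaussian random vector, and sends them to receiver $R$. Both the unitary and the distribution may depend on $R$. The receiver performs any measurement on $AR$, with outcome $Y$.

Moving the unitary past the displacement only transforms the Gaussian distribution, and the receiver can absorb the unitary into his measurement. The signal states may therefore be taken as $\rho_{AR}(\alpha)$, with $\alpha$ centered Gaussian of some covariance $\Sigma_R\ge0$. We call $\Sigma_R$ the {\it alphabet}. It always refers to the quadratures before Alice's unitary. Our figure of merit is the accessible information
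\begin{equation}
H_R=\sup_{\text{measurements}}I(\alpha:Y).
\end{equation}
As in Refs.~\cite{BK,Lee}, this is the rate obtained when each use of the protocol is measured separately. Measurements across the $m$ modes of one use are unrestricted.

The transmitted state has CM $S(V+\Sigma_R)S^T$ for some symplectic $S$, and its trace is at most $m(1+2\bar n_R)$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:energy}
\tfrac12\ln\det[2(V+\Sigma_R)]\le m\ln(1+2\bar n_R).
\end{equation}
The energy enters our upper bounds only through this inequality.

Two reductions will be used throughout. Mutual information is a supremum over finite partitions, so it suffices to consider measurements $\{\Pi_y\}$ with finitely many outcomes. For such a measurement $p(y|\alpha)=\langle\Pi_y\rangle_\alpha$ is bounded and continuous, so $I(\alpha:Y)$ is continuous in $\Sigma_R$. Upper bounds that are continuous in $\Sigma_R$ thus extend from $\Sigma_R>0$ to singular alphabets.

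\subsection{Single-mode schemes}

A squeezed state, modulated and measured along its squeezed quadrature, attains \cite{CD}
\begin{equation}
C_{\rm sq}(\bar n)=\ln(1+2\bar n).
\end{equation}
Number states attain the ultimate unassisted limit \cite{YO}
\begin{equation}
C_{\rm Fock}(\bar n)=(1+\bar n)\ln(1+\bar n)-\bar n\ln\bar n,
\end{equation}
which is larger. Dense coding with a two-mode squeezed vacuum and a Bell measurement attains $\ln(1+\bar n+\bar n^2)$ \cite{BK}. We define the advantage of receiver $R$ as
\begin{equation}
\Delta_R=H_R-m\,C_{\rm sq}(\bar n_R).
\end{equation}

\section{\label{sec:two}CV dense coding with arbitrary bipartite states}

\subsection{Mutual information}

We use two bounds on mutual information in terms of Fisher information; see Ref.~\cite{Gorecki} for related ones.

The first concerns a fixed measurement. Since $A$ has finite energy, $p(y|\alpha)$ is continuously differentiable and its average Fisher matrix
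\begin{equation}\label{eq:F}
F=\E\sum_y\frac{\nabla p(y|\alpha)\,\nabla p(y|\alpha)^T}{p(y|\alpha)}
\end{equation}
is finite (terms with $p=0$ are omitted). Efroimovich's inequality \cite{Efroimovich} states that
\begin{equation}\label{eq:Ef}
I(\alpha:Y)\le\tfrac12\ln\det(\id+\Sigma F).
\end{equation}
Indeed, a density with Fisher matrix $J$ has entropy at least $\frac12\ln\det(2\pi eJ^{-1})$ \cite{Stam}. The Fisher matrices of the posterior densities of $\alpha$ average to $\Sigma^{-1}+F$, and concavity of $\ln\det$ gives Eq.~(\ref{eq:Ef}).

The second bound involves all noise levels. Call an increasing curve of positive matrices a {\it path} if it has finitely many pieces, each lying on a ray $\{c\Gamma_0:c>0\}$ or on a segment of rank-one direction. We require that it start at $0$ along a ray and go to infinity along a ray. For every path through $\Sigma_R$,
\begin{equation}\label{eq:path}
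H_R\le\frac12\int_0^{\Sigma_R}\tr[J_R(\Gamma)\,d\Gamma].
\end{equation}
The idea is to disclose $\alpha$ gradually to the receiver and to bound what his outcome says about each new piece. The proof is in Appendix~\ref{app:path}.

\subsection{Criterion to beat the squeezed-state scheme}

Let $\rho_{AB}$ be Gaussian. In Appendix~\ref{app:gauss} we show that the matrix $F$ of any measurement is reproduced by a Gaussian measurement, for which Eq.~(\ref{eq:Ef}) is an equality. Hence {\it a Gaussian measurement attains $H_B$, for every alphabet and any number of modes}.

Holevo proved Gaussian optimality for the accessible information of Gaussian ensembles under a threshold condition \cite{HolevoAcc}, which is not needed here. Our argument is independent of the recent optimality theorems for Gaussian channel capacities \cite{Recent}, and we have not examined whether those also imply the statement.

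Let $V_{A|B}$ be the Schur complement of Bob's block in the joint CM. We find $F\le V_{A|B}^{-1}$. Since $V_{A|B}\le V$, this gives
\begin{equation}\label{eq:steer}
H_B\le\tfrac12\ln\det[2(V+\Sigma_B)]-\tfrac12\ln\det(2V_{A|B}).
\end{equation}
The advantage is thus at most the Gaussian steerability of Alice by Bob \cite{Kogias}.

For $m=1$ we obtain an exact criterion. For a real matrix $K$ with two rows, let $V_K$ be the CM of $\hat\xi_A-K\hat\xi_B$, and define $\kappa$ by $K\Omega K^T=\kappa\Omega$. {\it The Gaussian state gives $\Delta_B>0$ for some encoding and measurement if and only if, for some $K$,}
\begin{equation}\label{eq:criterion}
2\sqrt{\det V_K}+|1+\kappa|<1.
\end{equation}
The Bell measurement corresponds to $K=\mathrm{diag}(1,-1)$ and $\kappa=-1$. Equation~(\ref{eq:criterion}) then becomes the condition $V_{x_-}V_{p_+}-V_{xp}^2<1/16$ of Ref.~\cite{Lee}.

\subsection{Optimizing over all states}

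Now let $m=1$ and let $\rho_{AB}$ be arbitrary. {\it Every Gaussian alphabet and every measurement satisfy $H_B\le H_{\rm opt}(\bar n_B)$, with $H_{\rm opt}$ given by Eq.~(\ref{eq:opt}).} The schemes of Sec.~\ref{sec:communication} attain this value.

Thus no entangled state gives an advantage at $\bar n\le1$. For $\bar n\ge1$, no non-Gaussian state or decoder improves on the Braunstein--Kimble protocol.

The proof, in Appendix~\ref{app:opt}, starts from Eq.~(\ref{eq:Ef}). Alice's variances limit the two diagonal entries of $F$, and the commutator $[\hat x,\hat p]=i$ prevents both from being maximal. This constraint suffices to give Eq.~(\ref{eq:opt}).

\section{\label{sec:multi}CV dense coding with multipartite states}

Let Alice, Bob, and Charlie share a state $\rho_{ABC}$. We call two nonsingular alphabets {\it ordered} if
\begin{equation}\label{eq:ordered}
\Sigma_B\ge\Sigma_C^\sharp\quad\text{or}\quad\Sigma_B\le\Sigma_C^\sharp .
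\end{equation}
This condition is symmetric in $B$ and $C$ and does not involve the state. Our monogamy relation is the following.

{\it Suppose that (a) the state is arbitrary and the alphabets are ordered, or (b) the state is a mixture of Gaussian states and the alphabets are arbitrary. Then}
\begin{equation}\label{eq:det}
H_B+H_C\le\sum_{R=B,C}\tfrac12\ln\det[2(V+\Sigma_R)].
\end{equation}
{\it By Eq.~(\ref{eq:energy}), this implies $\Delta_B+\Delta_C\le0$, which is Eq.~(\ref{eq:main}).}

The alphabets are ordered whenever both dominate one physical CM $W$, such as that of the vacuum, since then $\Sigma_B\ge W\ge W^\sharp\ge\Sigma_C^\sharp$. For $m=1$ they are also ordered whenever they are proportional, because $\Sigma^\sharp\propto\Sigma$. Proportional singular alphabets follow by continuity. In particular, a single-mode sender who encodes first and then chooses the receiver is always subject to Eq.~(\ref{eq:main}).

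Case (b) follows from Eq.~(\ref{eq:steer}) and the Schur-complement identity behind the monogamy of Gaussian steering \cite{Lami}. Case (a) needs a different idea, because a non-Gaussian state can hold correlations that no CM reveals. We replace the uncertainty relation for variances by
\begin{equation}\label{eq:dual}
J_C(\Gamma^\sharp)\le4\,\Omega M_B(\Gamma)\Omega^T,
\end{equation}
which holds for every state and every $\Gamma>0$. If Bob estimates displacements of size $\Gamma$ well, Charlie learns little about displacements of the dual size $\Gamma^\sharp$.

The reason is that the asymmetric cloner of Ref.~\cite{CIR} makes two copies of $A$ with added noises $\Gamma$ and $\Gamma^\sharp$. Giving one copy to each receiver makes their observables commute. Integrating Eq.~(\ref{eq:dual}) along a path through both $\Sigma_B$ and $\Sigma_C^\sharp$ then yields Eq.~(\ref{eq:det}). The ordering is needed only so that this path exists. The details are in Appendix~\ref{app:mono}.

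Several consequences follow. First, Charlie may stand for all receivers other than Bob. If Bob has an advantage, then even their coalition falls short of the squeezed-state rate by at least $\Delta_B$. If Bob reaches $C_{\rm Fock}\simeq\ln(e\bar n)$ with one mode, the others obtain at most $2C_{\rm sq}-C_{\rm Fock}\simeq\ln(4\bar n/e)$ at the same large energy.

Second, no ordering assumption is needed in the strong-modulation regime, where the criteria of Ref.~\cite{Lee} certify an advantage. Suppose that $\Delta_B\ge\delta>0$ along a sequence of alphabets whose smallest eigenvalues diverge. Any fixed $\Sigma_C>0$ is eventually ordered with them. Hence, for any state, $\Delta_C\le-\delta$ for {\it every} alphabet and energy used with Charlie.

Third, take $m=1$, trivial systems $B$ and $C$, and equal encodings. Then $H_B\le\ln(1+2\bar n)$. The squeezed-state scheme is therefore optimal among all unassisted schemes with a Gaussian alphabet, whatever the carrier state and detector. For homodyne detection this bound follows from Hall's exclusion relation \cite{Hall}. The same argument excludes an advantage whenever $\rho_{AB}$ has an extension with $\rho_{AC}=\rho_{AB}$.

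The relation is tight. The squeezed-state scheme gives $\Delta_B=\Delta_C=0$ at all energies. Moreover, every point of the line $\Delta_B+\Delta_C=0$ is approached with Bell measurements on telecloning-type states \cite{vLB}. For three modes, put
\begin{align}
\hat\zeta_R&=(\hat x_A-\hat x_R,\ \hat p_A+\hat p_R)^T,\qquad R=B,C,\nonumber\\
\hat\eta&=\hat\zeta_B+\hat\zeta_C-\hat\xi_A .
\end{align}
The two components of each $\hat\zeta_R$ commute, $[\hat\zeta_{B,j},\hat\zeta_{C,k}]=i\Omega_{jk}$, and $\hat\eta$ is a canonical pair commuting with both. For each $u>0$ there is thus a centered Gaussian state in which $\hat\zeta_B$ and $\hat\zeta_C$ have CMs $u\id$ and $\id/(4u)$. With $\Sigma_B=\Sigma_C=s\id$, measuring them gives $\ln(1+s/u)$ and $\ln(1+4us)$, while $1+2\bar n=2s+\tr V$. Therefore $(\Delta_B,\Delta_C)\to(-\ln2u,\ln2u)$ as $s\to\infty$.

Finally, the Gaussian form of the alphabet cannot be dropped. Let Alice send a coherent state of unit mean photon number with probability $\bar n$, and the vacuum otherwise. An on--off detector yields $h(c\bar n)-\bar nh(c)$, where $c=1-1/e$ and $h$ is the binary entropy. For small $\bar n$ this exceeds $2\bar n$, so both receivers beat $C_{\rm sq}$ without entanglement.

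\section{\label{sec:conclusion}Conclusion}

We have shown that the monogamy of CV dense coding does not rely on Gaussian states or Bell measurements. With ordered Gaussian alphabets, the advantages of two receivers sum to at most zero for all states and measurements. For mixtures of Gaussian states no ordering is needed. We have also determined which Gaussian states are useful to a single-mode sender, and the best rate available to her from any state.

One case of the monogamy question remains unproved: a state that is not a mixture of Gaussian states, used with alphabets that are not ordered. An example is a strong modulation of $x$ for Bob and of $p$ for Charlie, with the other quadrature modulated below the vacuum noise in each case. We know of no counterexample there. It would also be useful to extend Eq.~(\ref{eq:opt}) to several transmitted modes and to lossy channels.

\onecolumngrid
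\appendix

\section{\label{app:path}Proof of the bound in Equation (\ref{eq:path})}

The right side of Eq.~(\ref{eq:J}) is a supremum of continuous functions of $\Gamma$, so $J_R$ is measurable. We use the I-MMSE theorem \cite{GSV}. If $\alpha$ has finite second moments, $\Lambda\ge0$, and $Z'_s=(s\Lambda)^{1/2}\alpha+G$ with $G$ an independent standard Gaussian vector, then
\begin{equation}\label{eq:GSV}
I(\alpha:Z'_s)=\frac12\int_0^s\tr\left[\Lambda\,\E\,\mathrm{Cov}(\alpha|Z'_\tau)\right]d\tau .
\end{equation}

Fix a finite measurement and traverse the path downward from $\Sigma_R$ to $0$. Each piece can be written as $\Gamma^{-1}=\Gamma_0^{-1}+s\Lambda$ with $\Lambda\ge0$. This is clear for rays and follows from the Sherman--Morrison formula for rank-one segments. For each piece we introduce an observation $Z'_s$ with fresh noise. Let $Z$ collect the observations of the completed pieces. Given $(Z,Z'_s)$, the vector $\alpha$ is Gaussian with covariance $\Gamma$ and some mean $\mu$.

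We first claim that
\begin{equation}\label{eq:post}
\E\,\mathrm{Cov}(\alpha|Z,Z'_s,Y)\ge M_R(\Gamma).
\end{equation}
Fix $(Z,Z'_s)$ and write an estimate of $e^T\alpha$ as $e^T\mu+f(Y)$. Put $X=D(\mu)^\dagger\sum_yf(y)\Pi_yD(\mu)$ and $\alpha'=\alpha-\mu$. Since $\sum_yf(y)^2\Pi_y\ge(\sum_yf(y)\Pi_y)^2$, the mean squared error is at least $\E\langle(e^T\alpha'-X)^2\rangle_{\alpha'}$. Equation~(\ref{eq:M}) gives the claim.

The variables $Z$, $Z'_s$, and $Y$ are independent given $\alpha$. Applying Eq.~(\ref{eq:GSV}) conditionally on $Z$ and on $(Z,Y)$, we get
\begin{equation}
I(Z'_s:Y|Z)=I(\alpha:Z'_s|Z)-I(\alpha:Z'_s|Z,Y)
\le\frac12\int_0^s\tr\left[\Lambda\,(\Gamma-M_R)\right]d\tau
=\frac12\int_0^s\tr\left[J_R\,\Gamma\Lambda\Gamma\right]d\tau .
\end{equation}
Here $\Gamma\Lambda\Gamma=-d\Gamma/d\tau$. Summing over the pieces by the chain rule and using data processing, we find
\begin{equation}
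I(\mu:Y)\le\frac12\int_\Gamma^{\Sigma_R}\tr[J_R(\Gamma')\,d\Gamma'].
\end{equation}
As $\Gamma\to0$, we have $\mu\to\alpha$ in mean square. Mutual information is lower semicontinuous under convergence in distribution, so Eq.~(\ref{eq:path}) follows.

\section{\label{app:gauss}Gaussian states and the criterion of Equation (\ref{eq:criterion})}

{\it Optimal measurement}---In this appendix $\hat\xi$ collects the quadratures of both $A$ and $B$. Let $V_{AB}$ be their CM and $Q=V_{AB}-i\Omega/2\ge0$. Define $\mathcal F$ as in Eq.~(\ref{eq:F}), but with the gradient taken over displacements of all modes, so that $F$ is the $AA$ block of $\mathcal F$.

We first derive the Yuen--Lax bound \cite{YL} in a form that allows singular $Q$. Let $\rho$ be any signal state and center $\hat\xi$ at its mean. Its Gaussian Wigner function gives $\frac12\{\hat\xi,\rho\}=V_{AB}\nabla\rho$, while the definition of $D$ gives $[\hat\xi,\rho]=-i\Omega\nabla\rho$. Hence $\hat\xi\rho=Q\nabla\rho$. For a complex vector $z$ and $O=z^\dagger\hat\xi$, the Cauchy--Schwarz inequality gives
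\begin{equation}
\sum_y\frac{|z^\dagger Q\nabla p_y|^2}{p_y}=\sum_y\frac{|\tr(\Pi_yO\rho)|^2}{\tr(\Pi_y\rho)}\le\sum_y\tr(\Pi_yO\rho O^\dagger)=z^\dagger Qz .
\end{equation}
Averaging over $\alpha$ yields $Q\mathcal FQ\le Q$. This is equivalent to $\|\mathcal F^{1/2}Q^{1/2}\|\le1$, and so to
\begin{equation}\label{eq:FQF}
\mathcal FQ\mathcal F\le\mathcal F .
\end{equation}
The real part of Eq.~(\ref{eq:FQF}) implies $\mathcal F\le V_{AB}^{-1}$, whose $AA$ block is $F\le V_{A|B}^{-1}$. With Eq.~(\ref{eq:Ef}), this proves Eq.~(\ref{eq:steer}).

We now use a standard fact \cite{HolevoBook}. If $L$ is real, $W$ is real symmetric, and $W+\frac i2L\Omega L^T\ge0$, then there is a Gaussian measurement whose outcome has mean $L\langle\hat\xi\rangle$ and covariance $LV_{AB}L^T+W$. Let $L$ consist of the rows of $\mathcal F$ belonging to $A$, and let $W=F-LV_{AB}L^T$. The required condition is the $AA$ block of Eq.~(\ref{eq:FQF}). The outcome has mean $F\alpha$, up to a constant, and covariance $F$. Its mutual information is therefore exactly $\frac12\ln\det(\id+\Sigma F)$. We conclude that
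\begin{equation}\label{eq:exact}
H_B=\max\left\{\tfrac12\ln\det(\id+\Sigma\mathcal F_{AA}):\ \mathcal F\ge0\text{ real},\ \mathcal FQ\mathcal F\le\mathcal F\right\}.
\end{equation}
The set is compact, so the maximum is attained and is continuous in $\Sigma$. The formula thus covers singular alphabets too.

{\it Complementary receivers}---For a pure Gaussian state of $ABC$ one has \cite{Lami}
\begin{equation}\label{eq:schur}
V_{A|B}=V_{A|C}^\sharp .
\end{equation}
Indeed, $V_{AB}^{-1}$ is the Schur complement of the $CC$ block in $V_{ABC}^{-1}=4\Omega V_{ABC}\Omega^T$. Its $AA$ block is therefore $V_{A|B}^{-1}=4\Omega V_{A|C}\Omega^T$. Purifying any Gaussian $\rho_{AB}$ and using $V_{A|C}\le V$, we also get $V_{A|B}\ge V^\sharp$.

{\it The criterion}---Let $m=1$, and use a symplectic transformation to make $V=\nu\id$ with $\nu\ge1/2$. Every $F$ allowed in Eq.~(\ref{eq:exact}) then satisfies $F\le(V^\sharp)^{-1}=4\nu\id$.

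\begin{itemize}
\item {\bf Case I:} every allowed $F$ has $\det F\le4$. Then
\begin{equation}
\det(\id+\Sigma F)=1+\tr(\Sigma F)+\det\Sigma\det F\le4\nu^2+4\nu\tr\Sigma+4\det\Sigma=\det[2(V+\Sigma)],
\end{equation}
so $\Delta_B\le0$ for all encodings.

\item {\bf Case II:} some allowed $F$ has $\det F>4$. With zero mean, $\Sigma=s\id$, and $s\to\infty$, its advantage tends to $\frac12\ln(\det F/4)>0$.
\end{itemize}

In Case II, multiplying the outcome by $F^{-1}$ gives a measurement with $L=(\id,-K)$ for some $K$. Its covariance is $F^{-1}=V_K+W$, where $W+\frac i2(1+\kappa)\Omega\ge0$. The last condition means $W\ge0$ and $\sqrt{\det W}\ge|1+\kappa|/2$. Minkowski's determinant inequality gives
\begin{equation}
\tfrac12>\sqrt{\det(V_K+W)}\ge\sqrt{\det V_K}+\tfrac12|1+\kappa|,
\end{equation}
which is Eq.~(\ref{eq:criterion}). Conversely, if Eq.~(\ref{eq:criterion}) holds, choose $W\propto V_K$ with $\sqrt{\det W}=|1+\kappa|/2$. The resulting measurement has $\det F>4$.

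\section{\label{app:opt}Proof of the optimal rate in Equation (\ref{eq:opt})}

Symplectic changes of variables preserve both $H_B$ and $\det(V+\Sigma)$. We may thus assume $\langle\hat\xi\rangle_0=0$, $2V=w\id$ with $w\ge1$, and $2\Sigma=\mathrm{diag}(s_1,s_2)$. Fix a finite measurement and put $a_j=F_{jj}/2$ and $N=1+2\bar n$. Equation~(\ref{eq:Ef}), Hadamard's inequality, and Eq.~(\ref{eq:energy}) give
\begin{equation}\label{eq:start}
e^{2I}\le(1+s_1a_1)(1+s_2a_2),\qquad (s_1+w)(s_2+w)\le N^2,
\end{equation}
where $I=I(\alpha:Y)$. Since $1+\bar n+\bar n^2=(N^2+3)/4$, we must show that $e^I\le\max\{N,(N^2+3)/4\}$.

We constrain $a_1$ and $a_2$ by the geometric argument of Branciard \cite{Branciard}, which Lu and Wang applied to Fisher information \cite{LuWang}. Purify the state to $\psi$ and dilate the measurement to orthogonal projectors. Put $\Pi_y(\alpha)=D(\alpha)^\dagger\Pi_yD(\alpha)$, $\psi_1=-i\hat p\psi$, and $\psi_2=i\hat x\psi$, so that $\partial_jp(y|\alpha)=2\,\mathrm{Re}\langle\psi|\Pi_y(\alpha)|\psi_j\rangle$. Define
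\begin{equation}
\chi_j(\alpha)=\sum_y\frac{\partial_jp(y|\alpha)}{2p(y|\alpha)}\,\Pi_y(\alpha)\psi .
\end{equation}
In the real inner product $(\chi,\chi')=\E\,\mathrm{Re}\langle\chi|\chi'\rangle$ we have
\begin{equation}
(\psi_j,\psi_j)=\frac w2,\qquad(\chi_j,\chi_j)=(\chi_j,\psi_j)=\frac{a_j}2,\qquad(i\psi_1,\psi_2)=\frac12,\qquad(i\chi_1,\chi_2)=0 .
\end{equation}
In particular $a_j\le w$. If both $a_j$ are positive, the angle $\phi_j\in[0,\pi/2]$ between $\chi_j$ and $\psi_j$ satisfies $a_j=w\cos^2\phi_j$. The triangle inequality for angles, applied to $i\chi_1,i\psi_1,\psi_2,\chi_2$, then gives
\begin{equation}\label{eq:angles}
\phi_1+\phi_2\ge\frac\pi2-\arccos\frac1w=\arcsin\frac1w .
\end{equation}
Let $a=\sqrt{a_1a_2}$.

\begin{itemize}
\item {\bf Case I:} $a\le1$. Using $a_j\le w$ and $w\ge1$, we get $e^{2I}\le w^2+w(s_1+s_2)+s_1s_2\le N^2$.

\item {\bf Case II:} $a>1$. Write $1+s_ja_j=P_j-y_j$, where $P_j=a_j(s_j+w)$ and $y_j=wa_j-1\ge a^2-1>0$. Since $(P_1-y_1)(P_2-y_2)\le(\sqrt{P_1P_2}-\sqrt{y_1y_2})^2$, Eq.~(\ref{eq:start}) gives
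\begin{equation}\label{eq:eI}
e^I\le aN-\sqrt{y_1y_2}.
\end{equation}
Put $r=\sqrt{w^2-1}$ and $b=w\sin\phi_1\sin\phi_2$. Expanding $b^2=(w-a_1)(w-a_2)$ shows that $y_1y_2=r^2(a^2-1)+b^2$. By Eq.~(\ref{eq:angles}),
\begin{equation}
a-b=w\cos(\phi_1+\phi_2)\le r,\qquad a+b=w\cos(\phi_1-\phi_2)\le w .
\end{equation}
The sum of these inequalities is $w+r\ge2a$. Since $2r=(w+r)-(w+r)^{-1}$, it follows that $r\ge a-1/(4a)$. The first inequality also gives
\begin{equation}
y_1y_2\ge q(r)\equiv r^2(a^2-1)+[\max(a-r,0)]^2 .
\end{equation}
The function $q$ is convex and equals $a^2-1+(ar-1)^2$ for $r\le a$. Its minimum is thus $a^2-1$, at $r=1/a$, and it increases beyond that point.

If $a^2\ge5/4$, then $a-1/(4a)\ge1/a$, so $y_1y_2\ge q\big(a-1/(4a)\big)=(a^2-3/4)^2$. Equation~(\ref{eq:eI}) becomes
\begin{equation}\label{eq:BKbound}
e^I\le aN-a^2+\tfrac34\le\tfrac14(N^2+3).
\end{equation}
If $1<a^2<5/4$, we use $e^I\le aN-\sqrt{a^2-1}$. This function of $a$ is convex, so it is bounded by its larger endpoint value. At $a=1$ it equals $N$. At $a^2=5/4$ it equals the middle expression of Eq.~(\ref{eq:BKbound}). This completes the proof.
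\end{itemize}

\section{\label{app:mono}Proof of the monogamy relation}

{\it The uncertainty relation (\ref{eq:dual})}---We add an auxiliary space $L^2(\mathbb R^{2m})$ with position operators $\hat\alpha$, and set $\hat\beta=-i\Omega\nabla_\alpha$. The components of $\hat\beta$ commute with each other, and $[\hat\alpha_j,\hat\beta_k]=-i\Omega_{jk}$. Let $\Psi=\psi\otimes\varphi$, where $\psi$ purifies $\rho_{ABC}$ and $\varphi(\alpha)\propto\exp(-\alpha^T\Gamma^{-1}\alpha/4)$. In this state $\hat\alpha$ and $\hat\beta$ are centered Gaussian with covariances $\Gamma$ and $\Gamma^\sharp$. Differentiating $\varphi$ gives
\begin{equation}\label{eq:annih}
(\Gamma^\sharp)^{-1}\hat\beta\,\Psi=2i\,\Omega\hat\alpha\,\Psi .
\end{equation}

For bounded Hermitian operators $X$ on $AB$ and $X'$ on $AC$, define
\begin{equation}
\tilde X=D(\hat\alpha)^\dagger XD(\hat\alpha),\qquad\tilde X'=D(\hat\beta)^\dagger X'D(\hat\beta),
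\end{equation}
where the displacements of $A$ are controlled by the auxiliary system. The Weyl operators of $\hat\xi$ generate all bounded operators on $A$. Hence $\tilde X$ lies in the von Neumann algebra generated by the operators on $B$ and the Weyl operators of $\hat\xi+\hat\alpha$. The same holds for $\tilde X'$ with $C$ and $\hat\xi+\hat\beta$. Because $[\hat\xi_j+\hat\alpha_j,\hat\xi_k+\hat\beta_k]=0$, the two families of Weyl operators commute. Thus $\tilde X$ and $\tilde X'$ commute, and $\langle\tilde X'\Psi|\tilde X\Psi\rangle$ is real.

Fix $u$ and put $e=\Omega^Tu$. Consider the real number
\begin{equation}
\ell=\E_\beta\left[\big(u^T(\Gamma^\sharp)^{-1}\beta\big)\langle X'\rangle_\beta\right]=\big\langle\tilde X'\Psi\big|u^T(\Gamma^\sharp)^{-1}\hat\beta\,\Psi\big\rangle .
\end{equation}
By Eq.~(\ref{eq:annih}),
\begin{equation}
\ell=-2\,\mathrm{Im}\big\langle\tilde X'\Psi\big|e^T\hat\alpha\,\Psi\big\rangle
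=-2\,\mathrm{Im}\big\langle\tilde X'\Psi\big|(e^T\hat\alpha-\tilde X)\Psi\big\rangle .
\end{equation}
Subtracting an observable of a complementary system from a generator in this way is a device from noisy metrology \cite{Escher,Faist}. Since $\|\tilde X'\Psi\|^2=\E_\beta\langle X'^2\rangle_\beta$, the Cauchy--Schwarz inequality gives
\begin{equation}
2\ell-\E_\beta\langle X'^2\rangle_\beta\le4\,\|(e^T\hat\alpha-\tilde X)\Psi\|^2=4\,\E_\alpha\langle(e^T\alpha-X)^2\rangle_\alpha .
\end{equation}
Taking the supremum over $X'$ and the infimum over $X$ proves Eq.~(\ref{eq:dual}).

{\it Case (a): arbitrary states}---By Eq.~(\ref{eq:ordered}), the larger of $\Sigma_B$ and $\Sigma_C^\sharp$ is obtained from the smaller by adding finitely many positive rank-one matrices. There is thus a path $\gamma$ through both. The map $\sharp$ takes rays to rays and rank-one segments to rank-one segments. The image $\gamma^\sharp$, traversed in reverse, is therefore a path through $\Sigma_C$. Define
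\begin{equation}
k_B=\frac12\int_\gamma\tr\left\{\left[J_B(\Gamma)-(V+\Gamma)^{-1}\right]d\Gamma\right\},\qquad
k_C=\frac12\int_{\gamma^\sharp}\tr\left\{\left[J_C(\Gamma)-(V+\Gamma)^{-1}\right]d\Gamma\right\}.
\end{equation}
The integrands are nonnegative by Eq.~(\ref{eq:CR}), so stopping either integral at $\Sigma_R$ can only decrease it. Equation~(\ref{eq:path}) then gives
\begin{equation}\label{eq:Hk}
H_R\le\tfrac12\ln\det[2(V+\Sigma_R)]-\tfrac12\ln\det(2V)+k_R,\qquad R=B,C .
\end{equation}
It remains to show that $k_B+k_C\le\ln\det(2V)$.

From $V+\Gamma^\sharp=\frac14\Omega[(V^\sharp)^{-1}+\Gamma^{-1}]\Omega^T$ we have
\begin{equation}
(V+\Gamma^\sharp)^{-1}=4\,\Omega\left[\Gamma-\Gamma(V^\sharp+\Gamma)^{-1}\Gamma\right]\Omega^T .
\end{equation}
Subtracting this from Eq.~(\ref{eq:dual}) gives
\begin{equation}\label{eq:diff}
J_C(\Gamma^\sharp)-(V+\Gamma^\sharp)^{-1}\le4\,\Omega\Gamma\left[(V^\sharp+\Gamma)^{-1}-J_B(\Gamma)\right]\Gamma\Omega^T .
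\end{equation}
Along $\gamma$ we have $-d\Gamma^\sharp=\frac14\Omega\Gamma^{-1}(d\Gamma)\Gamma^{-1}\Omega^T\ge0$. Tracing Eq.~(\ref{eq:diff}) against this matrix and integrating, we obtain
\begin{equation}
k_C\le\frac12\int_\gamma\tr\left\{\left[(V^\sharp+\Gamma)^{-1}-J_B(\Gamma)\right]d\Gamma\right\}.
\end{equation}
When $k_B$ is added, the unknown matrix $J_B$ cancels:
\begin{equation}
k_B+k_C\le\frac12\left[\ln\frac{\det(V^\sharp+\Gamma)}{\det(V+\Gamma)}\right]_{\Gamma=0}^{\Gamma=\infty}
=\frac12\ln\frac{\det V}{\det V^\sharp}=\ln\det(2V).
\end{equation}
Together with Eq.~(\ref{eq:Hk}), this proves Eq.~(\ref{eq:det}).

{\it Case (b): mixtures of Gaussian states}---First let $\rho_{ABC}$ be Gaussian. Giving Charlie a Gaussian purifying system cannot lower $H_C$, so we may take the state to be pure. Equation~(\ref{eq:schur}) gives $\det(2V_{A|B})\det(2V_{A|C})=1$. Adding Eq.~(\ref{eq:steer}) for the two receivers proves Eq.~(\ref{eq:det}).

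For a mixture of Gaussian states $\rho_\lambda$, the label $\lambda$ is independent of $\alpha$, so $I(\alpha:Y)\le I(\alpha:Y|\lambda)$ for each measurement. Alice's CMs $V_\lambda$ average to at most $V$. Since $\ln\det$ is concave and increasing, averaging Eq.~(\ref{eq:det}) over $\lambda$ completes the proof.

\twocolumngrid

\end{document}
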